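\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\bf F}}
\newcommand{\A}{{\bf A}}
\newcommand{\Zh}{\widehat{\bf Z}}
\newcommand{\C}{{\cal C}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\gap}{\vspace{3mm}}

\begin{document}

\title{Prime powers in orbits of normal subgroups\\ of the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a subgroup of finite index of $SL_2(\Z)$, or an infinite normal
subgroup of such a group. We prove the local-global principle for the
orbits of $H$ at prime powers: a large power of a fixed prime is a
coordinate of a point of the orbit as soon as no congruence forbids it.
The same holds for integers composed of primes from a fixed finite set.
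The group $H$ may be thin, and need not contain parabolic elements. We
deduce that an integral homology class on $X_0(N)$ is a single modular
symbol $\{0,a/p^n\}$ for every large $n$ that a congruence modulo $N$
allows.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 11F06, 20H05, 11F67

\section{The question}

Let $H$ be a Zariski dense subgroup of $\Gamma=SL_2(\Z)$, and let $v$ and
$w$ be primitive vectors in $\Z^2$. An integer is {\it represented} if it
equals $\langle v,hw\rangle$ for some $h\in H$. It is {\it admissible} if
for every $m\geq1$ it is congruent modulo $m$ to a represented integer.
When $H$ is large enough, one expects all but finitely many admissible
integers to be represented. This is the {\it local-global principle} (see
[BK] and~[Ko]). It is elementary for congruence subgroups. As far as we
know it is open in general, even for subgroups of finite index.

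Bourgain and Kontorovich [BK] used the circle method to show, for groups of
critical exponent very close to~$1$, that there are $O(X^{1-\eta})$
exceptions up to~$X$, for some $\eta>0$. A bound of this kind says nothing
about a sparse set, such as the powers of a prime. Yet sparse sets are
where the principle has been found to fail in neighbouring situations.
Reciprocity laws exclude whole families $kn^2$ of admissible integers from
certain Apollonian packings [HKRS], and from orbits of certain
subsemigroups of $\Gamma$~[RS]. So one asks: {\it if $p$ is a prime, is
every large admissible power of $p$ represented?}

The best result we know is a recent theorem of He and Yan [HY, Thm.~1.4],
which they use to prove the vanishing of $\mu$-invariants at $2$ and~$3$.
It is stated in terms of cusps, and gives a positive answer when $H$ has
finite index, contains the translation by~$1$, and defines an {\it abelian}
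cover of a congruence modular curve that is unramified at the cusps.

Say that $H\subset\Gamma$ is {\it of normal type} if it contains an
infinite normal subgroup of some subgroup of finite index of~$\Gamma$. All
subgroups of finite index are of normal type. So are many thin groups, for
instance all terms of the derived series of~$\Gamma(2)$. In this note we
answer the question positively for every $H$ of normal type. More
precisely, given $p$ and $\varepsilon>0$, we find $n$ such that every
admissible $q\neq0$ with $p^n\mid q$ and $\varphi(|q|)\geq\varepsilon|q|$
is represented (Theorem~1). We do not prove the full local-global
principle: our method says nothing about squarefree~$q$.

There are two main points. The first is a non-abelian form of Ihara's lemma
(see~[R] for the classical one): if $\Delta$ is an infinite normal subgroup
of~$\Gamma$, and $u$ is a rational translation with a large denominator,
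then $\Delta u\Delta$ is open in the congruence topology. The second is
that the lower left entries of a coset of $\Delta$ contain many arithmetic
progressions, even when $\Delta$ has no parabolic elements. The idea of
combining rational translations, the congruence subgroup property and the
metaplectic kernel is due, in the finite abelian case, to He and Yan. The
last step of our proof is akin to the folding of continued fractions, which
Niederreiter [N] used for Zaremba's problem at powers of small primes.

Section~2 proves the form of Ihara's lemma that we need, and Section~3
proves the theorem. Section~4 gives the consequences for cusps and for
modular symbols.

\section{Double cosets of normal subgroups}

Let $G=SL_2(\Q)$, and let $\A$ be the ring of {\it finite} adeles of~$\Q$.
The group $G$ is dense in $SL_2(\A)$, and we give it the induced topology.
Let $K(m)$ be the closure of the principal congruence subgroup~$\Gamma(m)$,
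and let $K^p(m)$ be its component away from~$p$. We put
$$
u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
u^-(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}.
$$
We use the following known results.

\begin{enumerate}
\item[(A)] The closure in $SL_2(\Zh)$ of a Zariski dense subgroup of
$\Gamma$ is open~[MVW].
\item[(B)] Let $\Lambda$ have finite index in $SL_2(\Z[1/p])$. Every
infinite normal subgroup of $\Lambda$ has finite index, and every subgroup
of finite index is a congruence subgroup ([Me],~[S]).
\item[(C)] The group of topological central extensions of $SL_2(\Q_p)$ by a
finite abelian group $A$ is ${\rm Hom}(\mu(\Q_p),A)$, where $\mu(\Q_p)$ is
the group of roots of unity in~$\Q_p$~[Mo].
\item[(D)] A topological central extension of $SL_2(\A)$ by $\R/\Z$ that
splits over $G$ is trivial ([Mo],~[PR]). Here it matters that the real
place has been left out.
\end{enumerate}

We say that $\Delta$ is {\it of level} $M$ if it is a normal subgroup
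of~$\Gamma$ that is contained in $\Gamma(M)$ and is dense in~$K(M)$.

\begin{lemma}
A subgroup of normal type contains a subgroup of level $M$, for some~$M$.
If $\Delta$ is of level $M$ and $g\in G$, then $\Delta\cap g\Delta g^{-1}$
is of normal type.
\end{lemma}

\pf In a non-abelian free group, two non-trivial normal subgroups cannot
commute, so they meet non-trivially. Let $H$ be of normal type. Then $H$
contains a non-trivial normal subgroup of a free group $F$ that is normal
and of finite index in~$\Gamma$. This subgroup has finitely many
$\Gamma$-conjugates, each normal in~$F$. Their intersection $\Delta_0$ is
therefore infinite. As it is normal in $\Gamma$, it is Zariski dense. By
(A) its closure contains some $K(M)$, and then $\Delta_0\cap\Gamma(M)$ is
of level~$M$.

For the second statement, take $n\geq3$ with
$\Gamma(n)\subset g\Gamma g^{-1}$. Both $\Delta$ and $g\Delta g^{-1}$ meet
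the free group $\Gamma(n)$ in a non-trivial normal subgroup, and hence so
does their intersection.

\gap

Let $\ell$ be a prime, and put
$$
V=\varinjlim_m\,{\rm Hom}(\Gamma(m),\F_\ell).
$$
The group $G$ acts on $V$ by conjugation, and an element defined on
$\Gamma(m)$ is fixed by~$\Gamma(m)$. So the action extends to one of
$SL_2(\A)$, with open stabilisers. The next lemma is the abelian case of
what we need. Its proof follows the outline of that of [HY, Prop.~2.5]; see
also [CDT, \S4] for closely related results.

\begin{lemma}
For every prime $p$, the only element of $V$ fixed by $SL_2(\Q_p)$ is zero.
\end{lemma}

\pf We begin with a construction. Let $W_0\subset V$ be a
finite-dimensional subspace, fixed pointwise by an open subgroup $L$ of
$SL_2(\A)$. Let $A$ be the dual of~$W_0$, and let $\Lambda=G\cap L$. For
some $m_0$ with $\Gamma(m_0)\subset\Lambda$, the space $W_0$ gives a
homomorphism $\phi\colon\Gamma(m_0)\to A$ that is surjective on $\Gamma(m)$
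for every multiple $m$ of~$m_0$. Since $\Lambda$ fixes~$W_0$, the groups
$\Gamma(m)\cap\ker\phi$ are a basis of neighbourhoods of $1$ for a group
topology on~$\Lambda$. The completion of the open subgroup $\Gamma(m_0)$ is
$K(m_0)\times A$. So the completion of $\Lambda$ is a topological central
extension
$$
1\longrightarrow A\longrightarrow E\longrightarrow L\longrightarrow 1
$$
in which $\Lambda$ is dense.

Let $W$ be the space of elements fixed by $SL_2(\Q_p)$. We show first that
$W$ is finite. Apply the construction to a finite-dimensional
$W_0\subset W$, with $L=SL_2(\Q_p)\times K^p(m)$ for a suitable~$m$. For
$\chi\in W_0$, let $E_\chi$ be the push-out of $E$ along
$\chi\colon A\to\F_\ell$. By (C), restriction of $E_\chi$ to $SL_2(\Q_p)$
gives a linear map from $W_0$ to a space of dimension at most~$1$. We claim
that it is injective.

Suppose that $\chi\neq0$, and that $E_\chi$ has a section $s$ over
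$SL_2(\Q_p)$. The image of $s$ is closed. It is the commutator subgroup of
the inverse image of $SL_2(\Q_p)$, so it is normal in~$E_\chi$. The
quotient $E'$ is a profinite extension of $K^p(m)$ by~$\F_\ell$, in which
$\Lambda$ has dense image. By (B), the profinite completion of $\Lambda$ is
$K^p(m)$. This gives a surjection $K^p(m)\to E'$ whose composite with
$E'\to K^p(m)$ is the identity, which is absurd. The claim follows, and
$\dim W\leq1$.

As $SL_2(\Q_p)$ is normal in $SL_2(\A)$, the finite space $W$ is stable
under~$G$. Since $G$ has no proper subgroup of finite index, it acts
trivially on~$W$. If $W\neq0$, the construction with $W_0=W$ and
$L=SL_2(\A)$ gives a central extension $E$ of $SL_2(\A)$ by $\F_\ell$ that
contains $G$ as a dense subgroup. By (D) there is a continuous homomorphism
$E\to\R/\Z$ that is injective on~$\F_\ell$. But it is trivial on the
perfect group~$G$, and hence on~$E$. So $W=0$.

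\gap

We now pass to arbitrary quotients, finite or infinite.

\begin{lemma}
Let $\Delta$ be of level $M$, and let $\C$ be a coset of $\Delta$
in~$\Gamma$. Let $t\in\Q$ with $Mt\notin\Z$, and let $x_1\in\Gamma(M)$ and
$y_1\in\Gamma(M)\C$. Then for every $m\geq1$ there are $x\in\Delta$ and
$y\in\C$ such that
$$
x\,u(t)\,y=x_1\,u(t)\,y_1,\qquad x\equiv x_1,\quad y\equiv y_1\pmod m .
$$
\end{lemma}

\pf We may assume that $M$ divides~$m$. Put $u=u(t)$,
$\Delta'=u\Delta u^{-1}$ and $\Gamma'=u\Gamma(M)u^{-1}$. Choose $n$ with
$\Gamma(n)\subset\Gamma(m)\cap u\Gamma(m)u^{-1}$. Then
$\Delta\cap\Gamma(n)$ and $\Delta'\cap\Gamma(n)$ are normal in~$\Gamma(n)$.
Let $A$ be the quotient of $\Gamma(n)$ by their product, and let
$\phi\colon\Gamma(n)\to A$ be the projection. We will show that $A$ is
trivial.

By the density of $\Delta$, the map $\phi$ is surjective on every
congruence subgroup of~$\Gamma(n)$. For the same reason
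$\Gamma(M)=\Delta\Gamma(n)$ and $\Gamma'=\Delta'\Gamma(n)$. So $\phi$
extends to a homomorphism $\Gamma(M)\to A$ that is trivial on~$\Delta$, and
also to a homomorphism $\Gamma'\to A$.

Let ${\cal N}$ be the set of $g\in G$ for which there is $a\in A$ with
$$
\phi(g\gamma g^{-1})=a\,\phi(\gamma)\,a^{-1}
$$
for all $\gamma$ in some congruence subgroup. The element $a$ is unique
modulo the centre~$Z(A)$. Thus ${\cal N}$ is a subgroup of~$G$, and
$g\mapsto a$ is a homomorphism $\Phi\colon{\cal N}\to A/Z(A)$. The two
extensions of $\phi$ show that ${\cal N}$ contains $\Gamma(M)$
and~$\Gamma'$, that $\Phi$ is trivial on~$\Delta$, and that $\Phi$ is
induced by $\phi$ on~$\Gamma(n)$. The closure $L$ of ${\cal N}$ in
$SL_2(\A)$ is open, and ${\cal N}=G\cap L$.

Let $p$ be a prime with $Mt\notin\Z_p$. The open subgroup
$L\cap SL_2(\Q_p)$ of $SL_2(\Q_p)$ contains $u^-(M)$ and
$u\,u^-(M)\,u^{-1}$. Their product has trace $2-M^2t^2$, so its eigenvalues
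lie in $\Q_p$ and have different absolute values. Conjugating small
unipotent elements by its powers, we find in $L$ two opposite unipotent
subgroups of $SL_2(\Q_p)$. Hence $L$ contains $SL_2(\Q_p)$.

It follows that ${\cal N}$ contains
$\Lambda=G\cap(SL_2(\Q_p)\times K^p(M))$. The kernel of $\Phi$ on $\Lambda$
contains the infinite group~$\Delta$, so by (B) it contains a congruence
subgroup of~$\Gamma(n)$. As $\phi$ maps that subgroup onto~$A$, the group
$A$ is abelian. It is also finitely generated. If it were non-trivial, it
would map onto some~$\F_\ell$. Composing with $\phi$ would give a non-zero
element of $V$ fixed by~${\cal N}$, and hence by~$L$, contrary to Lemma~2.
So $A$ is trivial, which gives
$$
\Gamma(n)\,u\ \subset\ (\Delta\cap\Gamma(m))\,u\,(\Delta\cap\Gamma(m)).
$$

Finally choose $x_2\in\Delta$ and $y_2\in\C$, congruent to $x_1$ and $y_1$
modulo~$m$, and so close to them that $x_2^{-1}x_1uy_1y_2^{-1}$ lies in
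$\Gamma(n)u$. Write this element as $\delta u\delta'$ with
$\delta,\delta'\in\Delta\cap\Gamma(m)$, and take $x=x_2\delta$ and
$y=\delta'y_2$.

\section{The answer to the question}

We write $c(g)$ for the lower left entry of $g\in G$. In Lemmas 4, 5 and~6
and in Proposition~1, $\Delta$ is any subgroup of level~$M$, and $\C$ is
any coset of $\Delta$ in~$\Gamma$. The elements of $c(\C)$ lie in a single
class modulo~$M$. We say that $z\in\Zh$ is {\it admissible for} $\C$ if it
lies in that class. For $x,y\in G$ and $t\in\Q$, multiplying out gives
\begin{equation}
c(x\,u(t)\,y)=c(xy)+t\,c(x)c(y).
\end{equation}

\begin{lemma}
If $x\in\Delta$ and $y\in\C$, then $c(\C)$ contains $c(xy)+c(x)c(y)\Z$.
\end{lemma}

\pf For $i\in\Z$ the matrix $u(-i)\,x\,u(i)\,y$ lies in~$\C$, because
$\Delta$ is normal in~$\Gamma$. Multiplication on the left by $u(-i)$ does
not change the lower left entry. Now apply~(1).

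\gap

Our task is to find a progression of this kind that passes through a given
point of~$\Zh$. We first do this with $\Gamma(M)$ in place of~$\Delta$. We
write $z_\ell$ for the components of $z\in\Zh$, and say that a prime $\ell$
divides $z$ if $z_\ell\in\ell\Z_\ell$. Consider the condition
\begin{equation}
\sum_{\ell\mid z}\frac1\ell<\infty .
\end{equation}

\begin{lemma}
Let $z\in\Zh$ be admissible for $\C$ and satisfy {\rm(2)}, and let $s$ be a
positive multiple of~$M$. Then there is $y_1\in\Gamma(M)\C$ such that
$r=c(y_1)$ is positive and
$$
z\equiv c(u^-(s)\,y_1)\pmod{sr}.
$$
\end{lemma}

\pf Let $(a_0,c_0)$ be the first column of some $\gamma_0\in\C$. A prime
that divides $M$ and $z$ divides~$c_0$, so it does not divide~$a_0$. We can
therefore choose an integer $\alpha\equiv a_0$ modulo $M$ that is divisible
by no prime dividing both $s$ and~$z$. Avoiding finitely many values, we
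also arrange that $z_\ell\neq s\alpha$ for all $\ell\mid s$. Put
$$
r_0=\prod_{\ell\mid s}\ell^{\,v_\ell(z_\ell-s\alpha)} .
$$
Then $(z-s\alpha)/r_0$ is a unit modulo~$s$. The reciprocals of the primes
in its class have a divergent sum. So by (2) the class contains a prime
$\lambda$ that does not divide~$z$. Put $r=r_0\lambda$, so that
$r\equiv z-s\alpha$ modulo~$sr_0$. Choose an integer $a$ with
$$
a\equiv\alpha\pmod{sr_0},\qquad sa\equiv z\pmod\lambda .
$$
Then $sa+r\equiv z$ modulo $sr_0$ and modulo~$\lambda$, hence modulo~$sr$.

The prime $\lambda$ does not divide~$a$. A prime dividing $r_0$ divides
both $s$ and~$z$, so it does not divide $a$ either. Thus $(a,r)$ is a
primitive vector, congruent to $(a_0,c_0)$ modulo~$M$. Take $y_1\in\Gamma$
with first column $(a,r)$. After multiplying it on the right by a power of
$u(1)$, we have $y_1\equiv\gamma_0$ modulo~$M$. Finally
$c(u^-(s)y_1)=sa+r$.

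\gap

The next lemma produces {\it some} power of $p$. It uses Lemma~3 with a
denominator at~$p$.

\begin{lemma}
Let $p$ be a prime and $b$ a non-zero integer. Define $z\in\Zh$ by $z_p=0$
and $z_\ell=b$ for $\ell\neq p$, and suppose that $z$ is admissible
for~$\C$. Then for every $N\geq1$ prime to~$p$ there is $n\geq0$ such that
$p^n\equiv1$ modulo~$N$ and $bp^n\in c(\C)$.
\end{lemma}

\pf Take $y_1$ and $r$ from Lemma~5 with $s=M$. Put $x_1=u^-(s)$ and
$q_1=c(x_1y_1)$, and let $e=v_p(sr)$. Since $q_1\equiv z$ modulo $sr$, we
have $p^e\mid q_1$. Choose $j$ such that $p^j$ is $1$ modulo $N$ and modulo
$sr/p^e$, and put
$$
t=\frac{bp^{-j}-q_1}{sr}.
$$
Then $t\in\Z_\ell$ for all $\ell\neq p$. We take $j$ so large that
$Mt\notin\Z_p$. By (1) we have $c(x_1u(t)y_1)=bp^{-j}$.

Let $x\in\Delta$ and $y\in\C$ be given by Lemma~3 with $m=p^{e+1}$, and put
$D=c(x)c(y)$. The congruences modulo $m$ show that $D=p^eD_0$ with $D_0$
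prime to~$p$, and that $p^e$ divides $c(xy)$. By (1) again,
$$
c(xy)=bp^{-j}-tD\equiv bp^{-j}\pmod{D_0}.
$$
Choose $n\geq e$ with $p^{n+j}\equiv1$ modulo~$ND_0$. Then $p^n\equiv1$
modulo $N$, and $bp^n\equiv c(xy)$ modulo~$D$. We conclude by Lemma~4.

\gap

To pass from some power to all large powers we use Lemma~3 a second time,
now with a denominator prime to~$p$.

\begin{prop}
Let $z\in\Zh$ be admissible for $\C$ and satisfy {\rm(2)}. Suppose that
$z_p=0$ for some prime~$p$. Then $c(\C)$ contains all the integers in a
neighbourhood of $z$ in~$\Zh$.
\end{prop}

\pf Choose a prime $\ell_0$ that divides neither $M$ nor~$z$. Take $y_1$
and $r$ from Lemma~5 with $s=M\ell_0$, and put
$$
x_1=u^-(s),\qquad q_1=c(x_1y_1),\qquad t=-\frac{q_1}{sr},\qquad
\beta=x_1\,u(t)\,y_1 .
$$
By (1) the matrix $\beta$ is upper triangular. From $q_1\equiv z$ modulo
$sr$ we get two facts. First, $t\in\Z_p$. Secondly, $\ell_0$ does not
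divide~$q_1$, so that $Mt\notin\Z$.

For $x\in G$ put $y(x)=u(-t)x^{-1}\beta$, so that $x\,u(t)\,y(x)=\beta$ and
$y(x_1)=y_1$. As $\beta$ is upper triangular, $c(y(x))$ is a constant
multiple of~$c(x)$. Taking $x=x_1$ determines the constant:
\begin{equation}
c(y(x))=\frac rs\,c(x).
\end{equation}
Let $X$ be the set of $x\in\Delta$ with $y(x)\in\C$. It is stable under
right multiplication by $\Delta\cap u(t)\Delta u(-t)$. By Lemma~1 this
group contains a subgroup $\Delta_1$ of some level~$M_1$. Write
$M_1=p^kM_0$ with $p\nmid M_0$. Since $\Delta_1\subset\Gamma(M)$, we have
$\Gamma(M_1)\subset\Gamma(M)$.

Let $d$ be the denominator of~$t$, which is prime to~$p$. Choose
$x_2\in\Gamma$ with $x_2\equiv1$ modulo $p^k$ and $x_2\equiv x_1$
modulo~$d^2M_0$. Then $x_2\in\Gamma(M)$, and
$$
y(x_2)=u(-t)\,x_2^{-1}x_1\,u(t)\,y_1\ \in\ \Gamma(M)\,y_1 .
$$
Indeed, this holds at $p$ because $t\in\Z_p$, and away from $p$ because of
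the factor~$d^2$. Lemma~3, applied to $x_2$ and $y(x_2)$ with $m=M_1$, now
gives $x_3\in X$ with $x_3\equiv x_2$ modulo~$M_1$.

The coset $x_3\Delta_1$ is contained in~$X$. Its lower left entries are
congruent to $0$ modulo $p^k$, and to $s$ modulo~$M_0$. Apply Lemma~6 to
this coset, with $b=s$ and with $N$ the part of $sr$ prime to~$p$. We get
$x\in X$ with $c(x)=sp^n$, where $p^n\equiv1$ modulo~$N$. Put $y=y(x)$,
which lies in~$\C$. By (3) we have $c(y)=rp^n$. By (1), and because
$c(\beta)=0$, we have $c(xy)=q_1p^{2n}$. So Lemma~4 shows that $c(\C)$
contains
$$
q_1p^{2n}+srp^{2n}\Z .
$$
It remains to check that $z\equiv q_1p^{2n}$ modulo $srp^{2n}$. At $p$ this
holds because $z_p=0$ and $q_1\in sr\Z_p$. Away from $p$ it holds because
$z\equiv q_1$ and $p^{2n}\equiv1$ modulo~$N$.

\gap

We return to the notation of Section~1.

\begin{theorem}
Let $H\subset SL_2(\Z)$ be of normal type, and let $v,w\in\Z^2$ be
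primitive. Let $p$ be a prime and let $\varepsilon>0$. Then there is $n$
such that every admissible integer $q\neq0$ with
$$
p^n\mid q,\qquad \varphi(|q|)\geq\varepsilon|q|
$$
is equal to $\langle v,hw\rangle$ for some $h\in H$.
\end{theorem}

\pf Let $\Delta\subset H$ be of level~$M$ (Lemma~1). Take $g_1\in\Gamma$
with second row~$v$, and $g_2\in\Gamma$ with first column~$w$. Then
$\langle v,hw\rangle=c(g_1hg_2)$.

Suppose that the theorem is false. Then for each $i$ there is an admissible
$q_i\neq0$ that is not represented, with $p^i\mid q_i$ and
$\varphi(|q_i|)\geq\varepsilon|q_i|$. After passing to a subsequence, $q_i$
tends to some $z\in\Zh$, and $z_p=0$. Any finite set of primes dividing $z$
consists of divisors of $q_i$ for large~$i$. Hence
$\prod_{\ell\mid z}(1-1/\ell)\geq\varepsilon$, and (2) holds.

As the $q_i$ are admissible, there is $h\in H$ with $c(g_1hg_2)\equiv z$
modulo~$M$. Thus $z$ is admissible for the coset
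$\C=g_1\Delta hg_2=\Delta g_1hg_2$. By Proposition~1 we have $q_i\in c(\C)$
for large~$i$. But every element of $c(\C)$ is represented, which is a
contradiction.

\begin{cor}
Let $H$, $v$ and $w$ be as in Theorem~1, and let $S$ be a finite set of
primes. Among the admissible integers with all prime factors in~$S$, only
finitely many are not represented.
\end{cor}

\pf Apply Theorem~1 to each $p\in S$, with
$\varepsilon=\prod_{\ell\in S}(1-1/\ell)$. This bounds every valuation of
an exception.

\gap

\noindent{\bf Remarks.}

\begin{enumerate}
\item Groups of normal type have no obstructions of the kind found in [RS]
for semigroups. If a non-zero integer $ka^e$ is admissible, with $e\geq1$,
then infinitely many integers of the form $kb^e$ are represented. Indeed,
the proof of Theorem~1 uses admissibility only modulo~$M$. So it applies to
$k(ap^j)^e$, for a prime $p\equiv1$ modulo $M$ and all large~$j$.

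\item The appeal to (D) cannot be avoided. Over an imaginary quadratic
field the quadratic residue symbol $(c/d)$ of the bottom row is a character
of a congruence subgroup, with non-congruence kernel~[Ku]. The non-trivial
coset of the kernel is dense in that subgroup, yet none of its lower left
entries is a non-zero square. So the analogue of Corollary~1 is false
there.

\item The proof gives no estimate for~$n$.
\end{enumerate}

\section{Cusps and modular symbols}

Let $H$ have finite index in~$\Gamma$, and let $\overline H$ be the
smallest congruence subgroup containing it. We say that a cusp {\it has
denominator} $q\geq1$ if it is the class of a reduced fraction~$a/q$. In
the two corollaries below we fix a prime $p$ and $\varepsilon>0$, and
consider only positive integers $q$ with $\varphi(q)\geq\varepsilon q$.

\begin{cor}
There is $n$ with the following property. If $p^n\mid q$, and a cusp of
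$\overline H$ has denominator~$q$, then so does every cusp of $H$ above it.
\end{cor}

\pf Let $w$ be a primitive vector representing a cusp of~$H$, and let
$v=(0,1)$. The cusp has denominator $q$ exactly when $q$ or $-q$ is
represented. If the cusp below it has denominator~$q$, then $q$ or $-q$ is
admissible, because $H$ is dense in~$\overline H$. Apply Theorem~1 to each
of the finitely many cusps.

\gap

On replacing $H$ by $H\cap\Gamma(p^s)$ one can also prescribe the numerator
modulo~$p^s$. This extends [HY, Thm.~1.4] to all finite covers, with no
condition on the monodromy group or on the ramification.

Subgroups of infinite index give statements over~$\Z$. For $N\geq1$, the map
$$
\pi\colon\Gamma_0(N)\longrightarrow H_1(X_0(N),\Z),\qquad
\gamma\longmapsto\{0,\gamma0\}
$$
is a surjective homomorphism that kills the parabolic elements
[Ma, Prop.~1.4]. For a class $\xi\in H_1(X_0(N),\Z)$, let $D(\xi)$ be the
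set of residues modulo $N$ of the lower right entries of the matrices in
$\pi^{-1}(\xi)$. It is a non-empty subset of $(\Z/N\Z)^*$. If
$\xi=\{0,a/q\}$ with $q$ prime to~$aN$, then the residue of $q$ lies
in~$D(\xi)$. For our denominators there is no other condition.

\begin{cor}
For each $\xi\in H_1(X_0(N),\Z)$ there is $n$ with the following property.
If $p^n\mid q$ and the residue of $q$ lies in~$D(\xi)$, then
$\xi=\{0,a/q\}$ for some integer $a$ prime to~$q$.
\end{cor}

\pf The kernel $H$ of $\pi$ is of normal type. It contains $u(1)$ and
$u^-(N)$, so its closure in $SL_2(\Zh)$ contains $u(\Z_\ell)$ and
$u^-(N\Z_\ell)$ for every~$\ell$. These two groups generate the closure of
$\Gamma_1(N)$ in $SL_2(\Z_\ell)$. Hence the closure of $H$
contains~$\Gamma_1(N)$.

Let $v=(0,1)$, and let $w$ be the second column of a matrix in
$\pi^{-1}(\xi)$. The represented integers are then the lower right entries
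of the matrices in $\pi^{-1}(\xi)$. Suppose that the residue of $q$ lies in
$D(\xi)$. Take $\gamma\in\pi^{-1}(\xi)$ with lower right entry congruent to
$q$ modulo~$N$, and $\gamma'\in\Gamma_0(N)$ with lower right entry equal
to~$q$. Then $\gamma'\gamma^{-1}\in\Gamma_1(N)$. So $\gamma'$ lies in the
closure of $H\gamma$, and $q$ is admissible. Theorem~1 now gives a matrix
in $\pi^{-1}(\xi)$ with second column $(a,q)$, as required.

\gap

\noindent{\bf Remarks.}

\begin{enumerate}
\item For $p\nmid N$, $\ell\nmid\varphi(N)$ and $n$ large, it is shown in
[HY, Thm.~1.22] that the symbols $\{0,a/p^n\}$ generate
$H_1(X_0(N),\Z_\ell)$. Corollary~3 gives each permitted class exactly, and
as a single symbol.

\item Mazur and Rubin conjectured that the modular symbols of a fixed large
denominator are equidistributed modulo~$\ell$; this is known on average
over the denominator (see [LS] and~[CN]). Our results show only that each
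value occurs. They do not prove equidistribution, nor the joint statement
[HY, Conj.~1.2] that would give the vanishing of $\mu$-invariants for
$p\geq5$.
\end{enumerate}

\section{References}

\noindent [BK] J.~Bourgain, A.~Kontorovich, {\it On representations of
integers in thin subgroups of $SL_2(\Z)$}, Geom. Funct. Anal. 20 (2010),
1144--1174.

\gap

\noindent [CDT] F.~Calegari, V.~Dimitrov, Y.~Tang, {\it The unbounded
denominators conjecture}, J. Amer. Math. Soc. 38 (2025), 627--702.

\gap

\noindent [CN] P.~Constantinescu, A.C.~Nordentoft, {\it Residual
equidistribution of modular symbols and cohomology classes for quotients of
hyperbolic $n$-space}, Trans. Amer. Math. Soc. 375 (2022), 7001--7034.

\gap

\noindent [HKRS] S.~Haag, C.~Kertzer, J.~Rickards, K.E.~Stange, {\it The
local-global conjecture for Apollonian circle packings is false}, Ann. of
Math. 200 (2024), 749--770.

\gap

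\noindent [HY] W.~He, X.~Yan, {\it Cusp distribution and
$\ell$-divisibility of cyclotomic $L$-values}, arXiv:2612.21606.

\gap

\noindent [Ko] A.~Kontorovich, {\it From Apollonius to Zaremba:
local-global phenomena in thin orbits}, Bull. Amer. Math. Soc. 50 (2013),
187--228.

\gap

\noindent [Ku] T.~Kubota, {\it Ein arithmetischer Satz \"uber eine
Matrizengruppe}, J. Reine Angew. Math. 222 (1966), 55--57.

\gap

\noindent [LS] J.~Lee, H.-S.~Sun, {\it Dynamics of continued fractions and
distribution of modular symbols}, J. Eur. Math. Soc. 27 (2025).

\gap

\noindent [Ma] Yu.I.~Manin, {\it Parabolic points and zeta functions of
modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 19--66.

\gap

\noindent [Me] J.~Mennicke, {\it On Ihara's modular group}, Invent. Math. 4
(1967), 202--228.

\gap

\noindent [Mo] C.C.~Moore, {\it Group extensions of $p$-adic and adelic
linear groups}, Publ. Math. IH\'ES 35 (1968), 5--70.

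\gap

\noindent [MVW] C.R.~Matthews, L.N.~Vaserstein, B.~Weisfeiler, {\it
Congruence properties of Zariski-dense subgroups I}, Proc. London Math.
Soc. 48 (1984), 514--532.

\gap

\noindent [N] H.~Niederreiter, {\it Dyadic fractions with small partial
quotients}, Monatsh. Math. 101 (1986), 309--315.

\gap

\noindent [PR] G.~Prasad, A.S.~Rapinchuk, {\it Computation of the
metaplectic kernel}, Publ. Math. IH\'ES 84 (1996), 91--187.

\gap

\noindent [R] K.A.~Ribet, {\it Congruence relations between modular forms},
Proc. ICM (Warsaw, 1983), 503--514.

\gap

\noindent [RS] J.~Rickards, K.E.~Stange, {\it Reciprocity obstructions in
semigroup orbits in $SL(2,\Z)$}, arXiv:2401.01860.

\gap

\noindent [S] J-P.~Serre, {\it Le probl\`eme des groupes de congruence pour
$SL_2$}, Ann. of Math. 92 (1970), 489--527.

\end{document}
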